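\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\DX}{\operatorname{DX}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Growth Constants of Polycubes:\\
An Expansion to All Orders and Improved Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_d(n)$ be the number of connected sets of $n$ cells of $\Z^d$
(polycubes), up to translation, and let $\lambda_d=\lim A_d(n)^{1/n}$.
Barequet, Barequet, and Rote conjectured that $\lambda_d=(2d-3)e+O(1/d)$.
The best known asymptotic upper bound exceeded this value by $e/2+o(1)$.
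This paper contains the following results.
\begin{itemize}
\item The conjecture is true. More precisely,
\[
 \lambda_d=(2d-3)e-\frac{31e}{48d}-\frac{37e}{16d^2}+O(d^{-3}).
\]
\item The ratio $\lambda_d/(2de)$ has an asymptotic expansion in $1/d$ to
all orders, with rational coefficients. The error after $k$ terms is at most
$(Ck/d)^k$, where $C$ depends on neither $k$ nor $d$.
\item Such an expansion also exists for lattice trees, which answers a
question of Mej\'{\i}a Miranda and Slade.
\item For every $d\ge4$ we have $\lambda_d\le(2d-3)e+10/(2d-3)$. In addition,
$\lambda_3\le9.25$ and $\lambda_4\le14.67$. These bounds can be checked by
hand.
\end{itemize}
\end{abstract}

\section{Introduction}

A $d$-dimensional \emph{polycube} is a finite nonempty set of cells of $\Z^d$
that is connected under nearest-neighbor adjacency. Polycubes are called
\emph{polyominoes} when $d=2$, and \emph{site animals} in statistical physics.
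Let $A_d(n)$ count the polycubes with $n$ cells, translates being identified.
Klarner's concatenation argument~\cite{Kl67} gives
$A_d(n)A_d(m)\le A_d(n+m)$. Hence the \emph{growth constant}
$\lambda_d=\lim A_d(n)^{1/n}$ exists, and
\begin{equation}\label{eq:klarner}
   A_d(n)\le\lambda_d^n\qquad\text{for all }n.
\end{equation}
Madras~\cite{Ma99} showed that $A_d(n+1)/A_d(n)$ has the same limit. The value
of $\lambda_d$ is not known for any $d\ge2$.

Eden's encoding~\cite{Ed61} gives $\lambda_d\le(2d-1)e$, and Klarner and
Rivest~\cite{KR73} refined it in the plane. Barequet and Shalah~\cite{BS22}
carried the refinement to all dimensions. They obtained
\[
   \lambda_d\le(2d-2)e+\frac1{2d-2},
\]
as well as $\lambda_4\le15.1284$ and, by computer, $\lambda_2\le4.5252$ and
$\lambda_3\le9.3835$. The planar bound was later lowered to $4.5238$ by
Bui~\cite{Bu25}, and to $4.29569$ by Huang et al.~\cite{Hu26}.

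For large $d$, Barequet, Barequet, and Rote~\cite{BBR10} proved that
$\lambda_d=2de-o(d)$. They conjectured that $\lambda_d=(2d-3)e+O(1/d)$, with
next term $-31e/(48d)$, in agreement with a nonrigorous series of Peard and
Gaunt~\cite{PG95}. The strongest result in this direction that we know of is
due to Georgakopoulos and Panagiotis~\cite{GP21}:
\[
   (2d-3)e-O(1/d)\ \le\ \lambda_d\ \le\ (2d-\tfrac52)e+O(1/\log d).
\]
Their lower bound uses the lace expansion for site percolation~\cite{HM22}.

Expansions in $1/d$ to all orders are known for the connective constant of
self-avoiding walks~\cite{HS95}, and Graham~\cite{Gr10} proved factorial
(``Borel-type'') bounds on their errors. For lattice trees and bond animals,
Mej\'{\i}a Miranda and Slade~\cite{MS13} established three terms, and asked
for an expansion to all orders, with rational coefficients in the case of
trees. Their method has not been developed for polycubes.

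Our main result (Theorem~\ref{thm:main}) is that there are rational numbers
$a_j$ and an absolute constant $C$ such that
\[
   \Bigl|\frac{\lambda_d}{2de}-\sum_{j=0}^{k-1}\frac{a_j}{(2d)^j}\Bigr|
   \le\Bigl(\frac{Ck}{d}\Bigr)^k\qquad\text{for all }d\ge2,\ k\ge1.
\]
The sequence begins with $1,-3,-\frac{31}{24},-\frac{37}4$, so both forms of
the conjecture hold. The proof uses neither percolation nor the lace
expansion, and it also covers lattice trees (Theorem~\ref{thm:trees}).
Moreover, the $a_j$ can be computed by expanding $\frac1n\log A_d(n)$ in $1/d$
and letting $n\to\infty$ term by term (Theorem~\ref{thm:limit}). The
boundedness of these terms is an assumption in the work of Luther and
Mertens~\cite{LM11}.

The constant $C$ that we obtain is too large to be useful in low dimensions.
In Section~\ref{sec:explicit} we therefore give a separate argument, which
improves the bounds of~\cite{BS22} for every $d\ge3$. We do not improve the
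bound on $\lambda_2$, and we do not decide whether the series
$\sum a_js^j$ converges or is Borel summable.

\section{Previous Works, and an Exact Form of Eden's Encoding}

Eden's method explores a polycube breadth-first, and records for every cell
which of its $2d-1$ forward neighbors are newly discovered cells. Later
improvements save on neighbors that have already been examined. For example,
if the search tree turns at the parent of a cell, then one neighbor of the
cell was examined by its grandparent. This is the saving used in~\cite{GP21},
and the twigs of~\cite{KR73,BS22} likewise let each cell ignore a second
neighbor.

Two further observations lead to the results of this paper. First, two
siblings that lie in perpendicular directions from their parent also share a
neighbor, and this accounts for the missing $e/2$. Second, \emph{all}
redundancies of the encoding can be described by forbidden paths in the search
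tree. We can thus apply the cluster method of Goulden and Jackson~\cite{GJ79},
whose versions for trees are well known (see~\cite{Do11} and the references
there). A formal expansion in a similar spirit was given for bond animals by
Harris~\cite{Ha82}. The main task is to control the error made by truncating
the cluster series.

\subsection{Mathematical Formulation}

Put $q=2d$ and $D=\{\pm\e_1,\dots,\pm\e_d\}$, ordered by
$\e_1<-\e_1<\e_2<-\e_2<\cdots$. The words over $D$ are the vertices of an
infinite $q$-ary tree $D^*$. Its root is the empty word, and the parent $v^-$
of $v$ is obtained by deleting the last letter. If this letter is $\pm\e_i$,
the edge $v^-v$ has \emph{axis} $i$. The \emph{position} $\pos v\in\Z^d$ is
the sum of the letters of $v$. We write $u\prec v$ if $u$ is shorter than $v$,
or is equally long and lexicographically smaller. A \emph{tree} will mean a
finite subtree $\tau$ of $D^*$ that contains the root, and $|\tau|$ is its
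number of vertices.

A pair $(u,v)$ of distinct words is a \emph{conflict} if
\begin{itemize}
\item[(C1)] $\pos u=\pos v$; or
\item[(C2)] $\pos u$ and $\pos v$ are adjacent, $v$ is nonempty, and
$u\prec v^-$.
\end{itemize}
Among the paths in $D^*$ that join the two words of a conflict, those that are
minimal under inclusion are called \emph{obstructions}. A tree is \emph{valid}
if it contains no obstruction or, equivalently, no conflict.

\begin{lemma}\label{lem:code}
There are exactly $nA_d(n)$ valid trees with $n$ vertices.
\end{lemma}

\begin{proof}
There are $nA_d(n)$ connected sets $P\ni0$ with $n$ cells. For each cell of
$P$, take the $\prec$-least word that describes a walk in $P$ from $0$ to that
cell. Prefixes of such words are again least, so these words form a tree
$\tau(P)$, which determines $P$. This tree has no conflict (C1). A conflict
(C2) would give a walk $ua\prec v$ to the cell $\pos v$, where
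$a=\pos v-\pos u$. Hence $\tau(P)$ is valid.

Conversely, let $\tau$ be valid, and let $P$ be its set of positions, so that
$|P|=|\tau|$. Suppose that $\tau\ne\tau(P)$. Let $w$ be the least word of
$\tau(P)\setminus\tau$, and let $v\in\tau$ have the same position. Then
$w^-\in\tau$ and $w\prec v$. Therefore $w^-\preceq v^-$, and equality would
force $w=v$. Thus $(w^-,v)$ is a conflict in $\tau$, a contradiction.
\end{proof}

\begin{observation}\label{ob:obs}
Obstructions have the following properties.
\begin{itemize}
\item[\rm(i)] Whether a path is an obstruction is unaffected by prefixing a
fixed word to all its vertices, or by an increasing relabeling of the axes.
\item[\rm(ii)] An obstruction has at least two edges, and the positions of its
ends are equal or adjacent. In particular, at most one axis occurs on it
exactly once.
\item[\rm(iii)] The axis of an end edge of an obstruction occurs on it at
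least twice.
\end{itemize}
\end{observation}

Parts (i) and (ii) are immediate from the definitions. If (iii) failed, then
by (ii) the end edge would account for the whole displacement along the path.
The remaining edges would then join a conflict (C1), contrary to minimality.

Give a tree $\tau$ the weight $z^{|\tau|}$, and write $\wt$ for the total
weight of a set of trees. Throughout Section~\ref{sec:high} we use
\begin{equation}\label{eq:vars}
   T=\sum_{n\ge1}nA_d(n)z^n,\qquad y=1+T,\qquad \chi=\frac{dT}{dz},\qquad
   x=qz,\qquad t=xy^{q-1}.
\end{equation}
As a series in $x$, $T$ has radius of convergence $x_c=q/\lambda_d$. Paths
with positive steps show that $A_d(n)\ge d^{n-1}$, and so $x_c\le2$.

A \emph{slot} of a tree $H$ is a word outside $H$ whose parent is in $H$.
There are $(q-1)|H|+1$ slots. Let $\Ext(H)$ be the set of trees
$\tau\supseteq H$ for which $\tau\setminus H$ contains no obstruction. Such a
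tree is obtained by attaching, independently at each slot, a valid tree or
nothing. Hence
\begin{equation}\label{eq:ext}
   \wt(\Ext(H))=z^{|H|}y^{(q-1)|H|+1}=y\,(t/q)^{|H|}.
\end{equation}

\section{High Dimensions}\label{sec:high}

\begin{theorem}\label{thm:main}
There exist rational numbers $a_0,a_1,\dots$ and an absolute constant $C$ such
that, for all $d\ge2$ and $k\ge1$,
\[
   \Bigl|\frac{\lambda_d}{2de}-\sum_{j=0}^{k-1}\frac{a_j}{(2d)^j}\Bigr|
   \le\Bigl(\frac{Ck}{d}\Bigr)^k.
\]
Moreover, $a_0=1$, $a_1=-3$, $a_2=-31/24$, and $a_3=-37/4$.
\end{theorem}

The inequality is proved in Sections~\ref{sec:clusters}--\ref{sec:analysis},
and the coefficients are evaluated in Section~\ref{sec:coef}. The letter $C$
stands for absolute constants, which may differ from one occurrence to the
next.

\subsection{Clusters}\label{sec:clusters}

A tree $H$ is a \emph{cluster} if each of its edges lies on an obstruction
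contained in $H$. The root alone is a cluster. For any tree $H$, let
\[
   \psi(H)=\sum_{\mathcal S}(-1)^{|\mathcal S|},
\]
where $\mathcal S$ runs over the sets of obstructions in $H$ that together
cover all edges of $H$. Thus $\psi$ vanishes outside clusters, and equals $1$
on the root. By inclusion--exclusion,
$\psi(H)=\sum_E(-1)^{m-|E|}$, where $m$ is the number of edges of $H$, and $E$
runs over the edge sets in $H$ that contain no obstruction. In particular,
$|\psi(H)|\le2^m$.

\begin{lemma}\label{lem:ie}
For every tree $\tau$, the sum $\sum_{H:\,\tau\in\Ext(H)}\psi(H)$ equals $1$
if $\tau$ is valid, and $0$ otherwise.
\end{lemma}

\begin{proof}
The indicator of validity is $\sum(-1)^{|\mathcal S|}$, taken over all sets
$\mathcal S$ of obstructions in $\tau$. Group these sets by the component $H$
of the root in the graph formed by the root and the paths of $\mathcal S$. A
set with component $H$ consists of a cover of $H$ and an arbitrary set of
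obstructions in $\tau\setminus H$. Summing over the latter gives $1$ if
$\tau\in\Ext(H)$, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:axes}
A cluster with $m$ edges uses at most $2m/3$ axes.
\end{lemma}

\begin{proof}
Grow the cluster from the root, each time adding an obstruction through an
edge that leaves the current tree. Suppose that a step adds $r$ edges. The
obstruction meets the current tree in a subpath, so one of its end edges is
new. A new axis occurs only on new edges. By Observation~\ref{ob:obs}, the
step adds at most $\lfloor(r+1)/2\rfloor$ axes, and none if $r=1$. In all
cases it adds at most $2r/3$ axes.
\end{proof}

Let $c_m$ be the number of clusters with $m$ edges in dimension $d$.

\begin{lemma}\label{lem:poly}
There are polynomials $p_m\in\mathbb Q[s]$, independent of $d$, such that
$q^mp_m(1/q)$ is the sum of $\psi(H)$ over the clusters with $m$ edges. We
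have $p_0=1$. For $m\ge1$, the polynomial $p_m$ is divisible by
$s^{\lceil m/3\rceil}$, and
\begin{align}
   |p_m(s)|&\le100^m(m|s|)^{m/3}
      &&\text{for complex $s$ with }|s|\le1/(2m),\label{eq:pm}\\
   2^mc_mq^{-m}&\le100^m(m/q)^{m/3}&&\text{for }m\le d.\label{eq:cm}
\end{align}
\end{lemma}

\begin{proof}
Let $m\ge1$, and let $\gamma_{m,j}$ be the sum of $\psi$ over the clusters with
$m$ edges that use exactly the axes $1,\dots,j$. There are at most $4^m$ plane
trees with $m$ edges, and hence at most $4^m(2j)^m$ such clusters. By
Observation~\ref{ob:obs}(i) and Lemma~\ref{lem:axes}, the sum over all clusters
is $\sum_{j\le2m/3}\binom dj\gamma_{m,j}$. We therefore put
\[
   p_m(s)=\sum_{1\le j\le2m/3}\gamma_{m,j}\,\frac{s^{m-j}}{2^jj!}
          \prod_{l=0}^{j-1}(1-2ls).
\]
If $|s|\le1/(2m)$, the $j$th term has modulus at most
\[
   16^mj^m|s|^{m-j}/j!\ \le\ 16^me^j(j|s|)^{m-j}\ \le\ (16e)^m(m|s|)^{m/3}.
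\]
There are fewer than $2^m$ terms, and $32e<100$. This proves~\eqref{eq:pm}.
The same calculation with $2^m$ in place of $\psi$ proves~\eqref{eq:cm}.
\end{proof}

Define
\[
   \Psi_M(t,s)=\sum_{m=0}^Mp_m(s)\,t^{m+1},\qquad
   F_M(t,s)=t\bigl(1-s\Psi_M(t,s)\bigr)^{1/s-1}.
\]
The second expression means $te^{-\Phi_M}$, where
$\Phi_M=(1-s)\sum_{i\ge1}s^{i-1}\Psi_M^i/i$, so it is regular at $s=0$.
By~\eqref{eq:vars} we have $x=t(1-T/y)^{q-1}$. Lemma~\ref{lem:ie}
and~\eqref{eq:ext} now give the following identities of formal power series:
\begin{equation}\label{eq:formal}
   qT/y=\Psi_\infty(t,1/q),\qquad x=F_\infty(t,1/q).
\end{equation}

\subsection{Truncating the Cluster Series}

We make no claim about the convergence of $\Psi_\infty$. Instead, we estimate
the error of its partial sums. It is essential that the exponent of $\chi$ in
this estimate does not depend on $M$.

\begin{lemma}\label{lem:trunc}
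There is an absolute constant $C_1$ such that, if $6\le M\le d/4$, $0\le x<x_c$,
and $t\le2$, then
\[
   \bigl|qT/y-\Psi_M(t,1/q)\bigr|\le\chi^2\,(C_1M/d)^{M/3}.
\]
\end{lemma}

\begin{proof}
Call a cluster \emph{small} if it has at most $M$ edges, and call a tree
\emph{bad} if it contains a cluster that is not small. By~\eqref{eq:ext}, the
difference to be estimated equals
\[
   \frac qy\sum_\tau z^{|\tau|}\Bigl(\mathbf 1[\tau\text{ valid}]
      -\sum_{H\text{ small}:\ \tau\in\Ext(H)}\psi(H)\Bigr).
\]
By Lemma~\ref{lem:ie}, only bad trees contribute, and bad trees are not valid.
The difference is therefore bounded in modulus by
\begin{equation}\label{eq:bad}
   2^M\,\frac qy\sum_{H\text{ small}}
      \wt\{\tau\in\Ext(H):\tau\text{ is bad}\}.
\end{equation}
We split the trees $\tau$ into two classes.

\medskip\noindent
\emph{Case 1: Every obstruction in $\tau$ has at most $3M$ edges.}
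Let $H^*\subseteq\tau$ be a cluster that is not small. Start from $H$. As long
as the current cluster is small, some edge of $H^*$ leaves it, and we add an
obstruction through this edge. We end with a cluster $H'$ that has $m$ edges,
where $M<m\le4M$, and $H\subseteq H'\subseteq\tau$. Clearly,
$\tau\in\Ext(H')$. A given $H'$ contains at most $2^m$ trees $H$.
By~\eqref{eq:ext} and~\eqref{eq:cm}, this case contributes to~\eqref{eq:bad}
at most
\[
   2^M\sum_{m=M+1}^{4M}2^mc_mq^{-m}t^{m+1}\le C^M(M/d)^{M/3}.
\]

\noindent
\emph{Case 2: Some obstruction in $\tau$ has more than $3M$ edges.}
This obstruction meets $H$, because $\tau\in\Ext(H)$. It consists of a path in
$H$ and at most two paths that descend from distinct slots of $H$. One of the
latter has more than $M$ vertices. Thus one end of the obstruction has the
form $v=fgv'$, where $f$ is a slot, $g$ is a word of length $M$, and $v'$ is a
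word. The other end $u$ either lies in $H$, or has the form $f'u'$ for a slot
$f'\ne f$.

Let $W(w)$ be the weight of the valid trees that contain the word $w$. Then
$\sum_wW(w)=z\chi$. A valid tree containing $gv'$ consists of the $M$ proper
prefixes of $g$, a valid tree attached at $g$ and containing $v'$, and a valid
tree or nothing at each of $(q-1)M$ other slots. Hence
\[
   W(gv')\le z^My^{(q-1)M}W(v')\le(2/q)^MW(v').
\]
Since $y\ge1$, the trees of $\Ext(H)$ that contain $u$ and $v$ have weight at
most $\wt(\Ext(H))W(gv')$ if $u\in H$, and at most
$\wt(\Ext(H))W(gv')W(u')$ otherwise.

Fix $u$, $f$, and $v'$. By Observation~\ref{ob:obs}(ii), there are only $q+1$
possible values of $\pos g$. Given $\pos g$, the letters of $g$ are the
$\|\pos g\|_1$ letters forced by this sum, and a determined number of pairs of
opposite letters. That number is at most $J=\lfloor M/2\rfloor$, so the pairs
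can be chosen in at most $\binom{d+J}J\le q^J/J!$ ways. As $M\ge6$, the number
of possible words $g$ is at most
\[
   (q+1)\,q^JM!/J!\ \le\ (q+1)\,q^M(M/q)^{M/2}\ \le\ 2M\,q^M(M/q)^{M/3}.
\]
Now sum over $u$, $f$, and $v'$. The tree $H$ has at most $M+1$ vertices and at
most $q(M+1)$ slots, and $qz\le t\le2$. So the trees of $\Ext(H)$ in this case
have weight at most
\[
   \wt(\Ext(H))\cdot(M+1)(1+2\chi)\cdot(M+1)\,2\chi\cdot2^M\cdot2M(M/q)^{M/3}.
\]
Finally, $\chi\ge1$, and by~\eqref{eq:cm},
\[
   \frac qy\sum_{H\text{ small}}\wt(\Ext(H))=\sum_{m\le M}c_mq^{-m}t^{m+1}\le C^M.
\]
Hence this case contributes to~\eqref{eq:bad} at most $C^M\chi^2(M/d)^{M/3}$.
\end{proof}

\subsection{Analysis of the Generating Functions}\label{sec:analysis}

We will show that $x_c$ is close to the maximum of $F_M(t,1/q)$ over
$0\le t\le2$. We first study this maximum as a function of $s=1/q$.

\begin{lemma}\label{lem:crit}
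There is an absolute constant $\varepsilon>0$ such that the following hold for
all $M\ge1$ and all complex $s$ with $|s|\le\varepsilon/M$.
\begin{itemize}
\item[\rm(i)] For $|t|\le3$, the function $F_M$ is analytic,
$|\Psi_M-t|\le|t|/2$, and $|F_M-te^{-t}|\le0.01$.
\item[\rm(ii)] The derivative $\partial_tF_M$ has exactly one zero $t_M(s)$ in
$|t|<5/2$. This zero is analytic in $s$, and $t_M(0)=1$. The critical value
$X_M(s)=F_M(t_M(s),s)$ satisfies $|X_M(s)-1/e|\le0.01$.
\item[\rm(iii)] For real $s$ and $0\le t\le2$, we have
$0\le X_M(s)-F_M(t,s)\le100\,(\partial_tF_M(t,s))^2$.
\end{itemize}
Moreover, the coefficient $a_k$ of $s^k$ in $1/(eX_M(s))$ is rational, and is
the same for all $M\ge3k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pm}, we have
$|\Psi_M-t|\le|t|\sum_{m\ge1}(300\,\varepsilon^{1/3})^m$ for $|t|\le3$. So, as
$\varepsilon\to0$, the function $F_M$ tends to $te^{-t}$ on this disk,
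uniformly in $M$ and $s$. By Cauchy's estimate, $\partial_tF_M$ tends to
$(1-t)e^{-t}$ uniformly on $|t|\le5/2$. By Rouch\'e's theorem, it has a single
simple zero there, which tends to $1$. This zero is analytic in $s$, and real
for real $s$. This gives (i) and (ii) for small $\varepsilon$.

The quotient $\partial_tF_M/(t_M-t)$ tends to $e^{-t}$ on the circle $|t|=5/2$,
and hence also inside it. For small $\varepsilon$ and real $s$, it therefore
lies between $0.1$ and $2$ on $[0,2]$. Integration gives
$0\le X_M-F_M\le(t_M-t)^2\le100(\partial_tF_M)^2$, which is (iii).

The Taylor series of $eF_M(1+r,s)$ in $(r,s)$ has rational coefficients, and at
$s=0$ it equals $(1+r)e^{-r}=1-r^2/2+\cdots$. Solving $\partial_rF_M=0$ order
by order in $s$ shows that $t_M$ and $eX_M$ have rational coefficients. By
Lemma~\ref{lem:poly}, $F_M$ modulo $s^{k+1}$ is the same for all $M\ge3k$.
The same is then true of $t_M$ and $X_M$.
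\end{proof}

Next we need two rough bounds on $\chi$. The first is a standard tree-graph
inequality; see~\cite{AN84} for percolation and~\cite{BFG86} for branched
polymers.

\begin{lemma}\label{lem:chi}
As a function of $x$, extended by zero for $x\ge x_c$, the function
$\chi^{-2}$ is $10$-Lipschitz on $[0,3]$. Moreover, $x_c\ge1/10$, and
$\chi\le40d\,(1-x/x_c)^{-3}$ for $0\le x<x_c$.
\end{lemma}

\begin{proof}
Let $T_n$ be the weight of the valid trees with at most $n$ vertices, and let
$\chi_n=dT_n/dz\ge1$. Then $z^2\,d\chi_n/dz$ is the weight of these trees with
an ordered pair of distinct vertices marked. Let $g$ be the longest common
prefix of the marked vertices. Detach the one or two branches at children of
$g$ that contain a marked vertex. Each branch is a valid tree with one marked
vertex, and so is the remaining tree, in which we mark $g$. Hence
\[
   z^2\frac{d\chi_n}{dz}\le z\chi_n\bigl(2qz\chi_n+(qz\chi_n)^2\bigr),
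   \qquad\text{and so}\qquad
   \frac{d\chi_n}{dx}\le2\chi_n^2+x\chi_n^3\le5\chi_n^3
\]
on $[0,3]$. Thus each $\chi_n^{-2}$ is $10$-Lipschitz, and so is their limit.
The limit vanishes on $(x_c,3]$ and, by continuity, at $x_c$. Since it equals
$1$ at $x=0$, we get $x_c\ge1/10$, that is, $\lambda_d\le20d$. Finally,
by~\eqref{eq:klarner},
$\chi\le\lambda_d\sum_nn^2(x/x_c)^{n-1}\le2\lambda_d(1-x/x_c)^{-3}$.
\end{proof}

\begin{lemma}\label{lem:xc}
There is an absolute constant $C_2$ such that, for $M\ge24$ and $d\ge C_2M$,
\[
   |x_c-X_M(1/q)|\le(CM/d)^{M/72}.
\]
\end{lemma}

\begin{proof}
Put $\delta=(C_1M/d)^{M/12}$. Choose $C_2\ge4$ so large that
$\delta\le10^{-3}$ and $1/q\le\varepsilon/(2M)$. Write $F(t)=F_M(t,1/q)$ and
$X=X_M(1/q)$. On $[0,x_c)$, both $t$ and $\chi$ are continuous increasing
functions of $x$. By Lemma~\ref{lem:chi}, there is a point $x_1<x_c$ at which
$\chi=1/\delta$.

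The map $r\mapsto(1-r/q)^{q-1}$ is $1$-Lipschitz on $[0,q]$. This interval
contains $qT/y$ and, if $t\le2$, also $\Psi_M(t,1/q)$. Since
$x=t(1-T/y)^{q-1}$, Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:state}
   |x-F(t(x))|\le2\chi^2\delta^4\le2\delta^2
   \qquad\text{whenever $x\le x_1$ and $t(x)\le2$.}
\end{equation}
If $t(x_1)\ge2$, there would be points $x'<x''\le x_1$ with $t(x')=1$ and
$t(x'')=2$. Then~\eqref{eq:state} would give $F(1)-F(2)\le4\delta^2$, whereas
$F(1)-F(2)>0.07$ by Lemma~\ref{lem:crit}(i). So $t(x_1)<2$,
and~\eqref{eq:state} holds on all of $[0,x_1]$.

\medskip\noindent
\emph{Upper bound on $x_c$.}
By~\eqref{eq:state}, we have $x_1\le X+2\delta^2$. By Lemma~\ref{lem:chi}, we
have $1-x_1/x_c\le(40d\delta)^{1/3}$. Since $x_c\le2$,
\[
   x_c\le X+2\delta^2+2(40d\delta)^{1/3}.
\]

\noindent
\emph{Lower bound on $x_c$.}
Let $x_0=x_1-\delta^2$. Lemma~\ref{lem:chi} shows that $x_0\ge0.09$, and that
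$\chi^{-2}\le11\delta^2$ on $[x_0,x_1]$. On this interval, therefore,
\[
   \frac{dt}{dx}\ge\frac{q-1}q\,x\chi\ge\frac1{100\,\delta}.
\]
Hence $t(x_1)-t(x_0)\ge\delta/100$, while
$|F(t(x_1))-F(t(x_0))|\le5\delta^2$ by~\eqref{eq:state}. By the mean value
theorem, $|F'(t(x_2))|\le500\delta$ for some $x_2\in[x_0,x_1]$. Now
Lemma~\ref{lem:crit}(iii) and~\eqref{eq:state} give
\[
   x_c>x_2\ge F(t(x_2))-2\delta^2\ge X-C\delta^2.
\]

Finally, $M\ge24$ implies $d\delta\le C_1M(C_1M/d)^{M/24}$, and the claim
follows from the two bounds.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Let $M=72k$. The function $1/(eX_M(s))$ is analytic and bounded by $2$ on
$|s|\le\varepsilon/M$. Its $j$th Taylor coefficient therefore has modulus at
most $2(M/\varepsilon)^j$, and for $j\le k$ this coefficient is $a_j$. (This
use of complex $1/d$ follows Graham~\cite{Gr10}.)

Suppose that $d\ge C_2M$. Then $1/q\le\varepsilon/(2M)$, and so
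\[
   \Bigl|\frac1{eX_M(1/q)}-\sum_{j<k}a_jq^{-j}\Bigr|
   \le4\Bigl(\frac M{\varepsilon q}\Bigr)^k.
\]
Also, $\lambda_d/(qe)=1/(ex_c)$, and both $x_c$ and $X_M(1/q)$ are at least
$1/10$. By Lemma~\ref{lem:xc}, $\lambda_d/(qe)$ differs from $1/(eX_M(1/q))$
by at most $(Ck/d)^k$, as required.

If $d<C_2M$, then $k/d$ is bounded below by a positive absolute constant. In
this case, each of $\lambda_d/(qe)\le10/e$ and
$\sum_{j<k}|a_j|q^{-j}\le2k\max\{1,M/(\varepsilon q)\}^k$ is at most
$(Ck/d)^k$.
\end{proof}

\subsection{The Coefficients}\label{sec:coef}

We have $a_0=1$, since $X_M(0)=1/e$. The value of $a_1$ can be read off from
the clusters with at most three edges. There is none with one edge. Those with
two edges are the $q$ paths from the root to a word $a(-a)$, so $p_2=-s$. By
Observation~\ref{ob:obs}, a cluster with three edges and two axes is a single
obstruction. It joins either the root to $ab(-a)$, or $a$ to $ba$ with $a<b$,
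where in both cases $a\perp b$. There are $\frac32q(q-2)$ such clusters, so
$p_3=-\frac32s+O(s^2)$. Hence, for $M\ge3$,
\[
   \log F_M=\log t-t+s\bigl(t-\tfrac12t^2+t^3+\tfrac32t^4\bigr)+O(s^2).
\]
At the critical point this is $-1+3s+O(s^2)$. Thus $a_1=-3$, which proves the
conjecture $\lambda_d=(2d-3)e+O(1/d)$.

For the later coefficients, it is easier to use known enumerations. For fixed
$n$, the number $A_d(n)$ is a polynomial in $d$ with leading term
$(2d)^{n-1}n^{n-2}/n!$ (see~\cite{BBR10}, or the proof below). With $s=1/(2d)$,
define a polynomial $R_n$ and numbers $b_k(n)$ and $\beta_k$ by
\[
   A_d(n)=\frac{(2d)^{n-1}n^{n-2}}{n!}R_n(s),\qquad
   \log R_n(s)=\sum_{k\ge1}b_k(n)s^k,\qquad
   \log\sum_{k\ge0}a_ks^k=\sum_{k\ge1}\beta_ks^k,
\]
the last two being formal identities.

\begin{theorem}\label{thm:limit}
For every $k\ge1$, we have $\lim_{n\to\infty}b_k(n)/n=\beta_k$.
\end{theorem}

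\begin{proof}
Let $U_M=\Psi_M/(1-s\Psi_M)$. By~\eqref{eq:formal}, at $s=1/q$ we have
$qT=U_\infty(t,s)$ and $x=F_\infty(t,s)$. Lagrange inversion gives
\[
   n^2A_d(n)s^{n-1}=[t^{n-1}]\ \partial_tU_\infty\cdot(t/F_\infty)^n.
\]
The right-hand side is a polynomial in $s$, independent of $d$, so it is the
polynomial $n^nR_n(s)/n!$. Modulo $s^{k+1}$, it does not change if we replace
$\infty$ by $M=3k$. Hence $b_k(n)$ is the coefficient of $s^k$ in
$\log(I_n(s)/I_n(0))$, where
\[
   I_n(s)=\frac1{2\pi i}\oint\frac{\partial_tU_M(t,s)}{F_M(t,s)^n}\,dt.
\]
For small complex $s$, integrate over the circle $t=t_M(s)e^{i\theta}$, where
$|\theta|\le\pi$. There $F_M^{-n}=X_M(s)^{-n}e^{n\phi(\theta,s)}$, with
\[
   \phi(\theta,s)=-i\theta+\Phi_M(t_M(s)e^{i\theta},s)-\Phi_M(t_M(s),s).
\]
The function $\phi$ has a double zero at $\theta=0$, and
$\phi(\theta,0)=e^{i\theta}-1-i\theta$. By continuity of $\phi/\theta^2$, we
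have $\operatorname{Re}\phi\le-\theta^2/10$ for all $s$ in a small disk about
$0$. Rescaling $\theta$ by $\sqrt n$, as in the usual saddle-point method,
shows that $\sqrt n\,X_M(s)^nI_n(s)$ converges uniformly on this disk. The
limit is continuous, and equals $1/\sqrt{2\pi}$ at $s=0$. On a smaller disk it
follows that
\[
   \frac1n\log\frac{I_n(s)}{I_n(0)}\longrightarrow\log\frac1{eX_M(s)}
\]
uniformly, and so the Taylor coefficients converge.
\end{proof}

In Appendix~\ref{app:coef} we derive from published formulae that
$\beta_1=-3$, $\beta_2=-139/24$, and $\beta_3=-177/8$. Therefore
\[
   a_2=\beta_2+\tfrac12\beta_1^2=-\tfrac{31}{24},\qquad
   a_3=\beta_3+\beta_1\beta_2+\tfrac16\beta_1^3=-\tfrac{37}4.
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Lattice Trees and Tree Polycubes}

A \emph{lattice tree} is a finite subtree of the graph $\Z^d$. A \emph{tree
polycube} is a polycube whose adjacency graph is a tree.

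\begin{theorem}\label{thm:trees}
The inequality of Theorem~\ref{thm:main} also holds for the growth constants
of lattice trees and of tree polycubes, each with its own sequence of rational
coefficients.
\end{theorem}

\begin{proof}
Encode an object that contains $0$ by the words of its paths from $0$. For
lattice trees, the conflicts are the pairs (C1). For tree polycubes, they are
the pairs (C1) and the pairs that have adjacent positions but are not parent
and child. In both cases Lemma~\ref{lem:code} and Observation~\ref{ob:obs}
hold, with objects counted by their number of vertices. The only other facts
used in Sections~\ref{sec:clusters}--\ref{sec:analysis} are
$A_d(n)\ge d^{n-1}$ and~\eqref{eq:klarner}. The first again follows from paths
with positive steps. The second follows by joining the lexicographically last
cell of one object to the first cell of another by a step $\e_1$, which
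creates no other adjacency.
\end{proof}

\section{Explicit Upper Bounds in Fixed Dimension}\label{sec:explicit}

We now keep only a few short-range constraints, and bound the resulting
recurrences by exhibiting a supersolution. Bui~\cite{Bu25} used recurrences
indexed by forbidden neighborhoods, with certificates of this kind, in the
plane.

Let $N[v]$ consist of the cell $v$ and its neighbors. Fix $z>0$. For a finite
set $Z\subset\Z^d\setminus\{0\}$, let $G_n(Z)$ be the sum of $z^{|P|}$ over the
connected sets $P\ni0$ that avoid $Z$ and have at most $n$ cells. Thus
$G_0=0$. The quantity $G_n(Z)$ is nonincreasing in $Z$, and is invariant under
the lattice symmetries that fix $0$. Put $Z_0=N[-\e_1]\setminus\{0\}$. Every
polycube has a translate that contains $0$ and avoids $Z_0$. So, if $G_n(Z_0)$
is bounded in $n$, then $\lambda_d\le1/z$.

Fix any linear order $<$ on $D$. For $S\subseteq D\setminus Z$ and $a\in S$,
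let $Z_{S,a}$ be the translate by $-a$ of the set
\[
   \Bigl(Z\cup N[0]\cup\bigcup_{b\in S,\ b<a}N[b]\Bigr)\setminus\{a\}.
\]
Then
\begin{equation}\label{eq:rec}
   G_{n+1}(Z)\le z\sum_{S\subseteq D\setminus Z}\ \prod_{a\in S}G_n(Z_{S,a}).
\end{equation}
Indeed, given $P$, let $S=P\cap D$, and run a breadth-first search from $0$
that processes $S$ in order. The subtrees rooted at the cells $a\in S$
partition $P\setminus\{0\}$, and the subtree at $a$ avoids the displayed set.

Suppose that $Z\supseteq Z_0$. Call $b\in D$ a \emph{blocker} of $a\in S$ if
$b\perp a$, and either $b=-\e_1$, or $b\in S$ and $b<a$. The definition of
$Z_{S,a}$ gives the following.

\begin{observation}\label{ob:block}
The set $Z_{S,a}$ contains $N[-a]\setminus\{0\}$. For every blocker $b$ of
$a$, it also contains $N[b-a]$, and in particular it contains $b$.
\end{observation}

\subsection{Four or More Dimensions}

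\begin{theorem}\label{thm:explicit}
For every $d\ge4$, we have $\lambda_d\le(2d-3)e+10/(2d-3)$. Moreover,
$\lambda_4\le14.67$.
\end{theorem}

\begin{proof}
Put $K=2d-3$, $\alpha=1/(K-1)$, and $D'=D\setminus\{-\e_1\}$. Let $0<\rho<1$
satisfy $\alpha\rho^3\ge1-\rho$. For $S\subseteq D'$, let $\nu(S)$ be the
number of perpendicular pairs in $S\cup\{-\e_1\}$. This is the total number of
blockers of the elements of $S$. For $R\subseteq D'$, define
\[
   Q(R)=\sum_{S\subseteq R}\alpha^{|S|}\rho^{\nu(S)}.
\]
We first show that $\lambda_d\le Q(D')/\alpha$.

Let $a\in D'\setminus R$ be perpendicular to $\e_1$. Choose $S\subseteq R$ at
random, with probability proportional to its term in $Q(R)$, and let $Y$ count
the elements of $S$ that are perpendicular to $a$. There are at most $K$
candidates, and each lies in $S$ with probability at most
$\alpha/(1+\alpha)=1/K$. So $\Ex Y\le1$, and by Jensen's inequality,
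\begin{equation}\label{eq:mono}
   Q(R\cup\{a\})=Q(R)\bigl(1+\alpha\rho\,\Ex\rho^Y\bigr)
   \ge Q(R)(1+\alpha\rho^2)\ge Q(R)/\rho.
\end{equation}
Take $z=\alpha/Q(D')$. We claim that $G_n(Z_0\cup B)\le\alpha\rho^{|B|}$ for
every set $B\subseteq D$ of directions perpendicular to $\e_1$. If this holds
for $n$, then~\eqref{eq:rec}, Observation~\ref{ob:block},
and~\eqref{eq:mono} give
\[
   G_{n+1}(Z_0\cup B)\le zQ(D'\setminus B)\le z\rho^{|B|}Q(D')=\alpha\rho^{|B|}.
\]
The claim follows by induction, and hence $\lambda_d\le Q(D')/\alpha$.

Now let $\rho=(K+1)/(K+2)$, which is allowed because
$(K+1)^3\ge(K-1)(K+2)^2$. Put $u=1/K\le1/5$. Then
\[
   Q(D')/\alpha=K(1-u)^{-(K+1)}\,\Ex\rho^{\nu},
\]
where now $\nu=\nu(S)$, and $S$ contains each element of $D'$ independently
with probability $u$. Among the perpendicular pairs in $D$, there are $K+1$
that contain $-\e_1$, and $(K+1)^2/2$ others. The numbers of ways to choose
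two such pairs that together involve two, three, or four elements of $D'$ are,
respectively,
\[
   \tfrac32(K+1)K,\qquad(K+1)(K^2+\tfrac12),\qquad
   \tfrac18(K+1)(K^3-K^2+K-1).
\]
Therefore
\[
   \Ex\nu=\tfrac12(1+u)(3+u),\qquad
   \Ex\tbinom\nu2=\tfrac18(1+u)(21-u+5u^2-u^3)\le\tfrac{21}8(1+u).
\]
Since $\rho^\nu\le1-(1-\rho)\nu+(1-\rho)^2\binom\nu2$ and $1-\rho=u/(1+2u)$,
\[
   \Ex\rho^\nu\le1-\frac32u
      +u^2\Bigl(\frac{1-u/2}{1+2u}+\frac{21}8\cdot\frac{1+u}{(1+2u)^2}\Bigr)
   \le\Bigl(1-\frac32u\Bigr)\Bigl(1+\frac{29}8u^2\Bigr).
\]
In the last step we used that $(1-u/2)/(1+2u)$ and $(1+u)/(1+2u)^2$ are both
at most $1-\frac32u$. Comparing coefficients, we also have
\[
   -(K+1)\log(1-u)=1+\sum_{j\ge1}\Bigl(\frac1j+\frac1{j+1}\Bigr)u^j
   \le1-\log\Bigl(1-\frac32u\Bigr).
\]
Hence $\lambda_d\le Ke+29e/(8K)<Ke+10/K$.

For $d=4$, we have $\alpha=1/4$, and we may take $\rho=0.85$. Sort the sets $S$
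by their number $j$ of elements perpendicular to $\e_1$. This gives
$Q(D')=\sum_{j=0}^6\omega_j(\alpha\rho)^j(1+\alpha\rho^j)$, where
\[
   (\omega_0,\dots,\omega_6)=
   (1,\ 6,\ 3+12\rho,\ 12\rho^2+8\rho^3,\ 3\rho^4+12\rho^5,\ 6\rho^8,\ \rho^{12}).
\]
Thus $Q(D')<3.667$, and $\lambda_4<14.67$.
\end{proof}

\subsection{Three Dimensions}

\begin{theorem}\label{thm:three}
$\lambda_3\le9.25$.
\end{theorem}

\begin{proof}
We use five types of forbidden sets.
\begin{itemize}
\item Type $0$ is $Z_0$.
\item Type $1$ is $Z_1=Z_0\cup N[-\e_1-\e_2]$, which contains $-\e_2$.
\item Types $2$ and $3$ are obtained from $Z_1$ by adding, respectively, one or
two of $\e_2,\e_3,-\e_3$.
\item Type $*$ is $Z_1\cup\{-\e_2-\e_3\}$.
\end{itemize}
Let $z=1/9.25$ and
\[
   g_0=0.545,\quad g_1=0.4,\quad g_2=0.303,\quad g_3=0.228,\quad g_*=0.38.
\]
We prove by induction on $n$ that $G_n(Z)\le g_i$ for every set $Z$ of type
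$i$. In~\eqref{eq:rec}, put the directions $\pm\e_3$ first, then $\pm\e_2$,
and then $\e_1$. The induction hypothesis bounds the factors as follows.
\begin{enumerate}
\item If $a$ has $m$ blockers, then by Observation~\ref{ob:block}, $Z_{S,a}$
contains a symmetric copy of a set of type $\min\{m,3\}$. The factor is at
most $g_{\min\{m,3\}}$.
\item If $Z\supseteq Z_1$ and $a=\pm\e_3$, then $-\e_1$ is a blocker of $a$,
and $Z_{S,a}$ also contains $-\e_1-\e_2$. So it contains the image of the set
of type $*$ under $(\e_1,\e_2,\e_3)\mapsto(a,\e_1,\e_2)$. The factor is at
most $g_*$.
\item If $Z$ has type $*$ and $a=-\e_3$, then $-\e_1$ is a blocker of $a$, and
$Z_{S,a}$ also contains $-\e_2$. The factor is at most $g_2$.
\end{enumerate}
The blockers of $\e_1$ are the elements of $L=S\setminus\{\e_1\}$. Sorting the
terms of~\eqref{eq:rec} by $|L|=0$, $|L|=1$, $|L|=2$, and $|L|\ge3$, we get
\[
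   G_{n+1}(Z)/z\le\Sigma=(1+g_0)+\kappa_1(1+g_1)+\kappa_2(1+g_2)+\kappa_3(1+g_3),
\]
with the values below, in which $\Sigma$ is rounded up.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|ll}
Type $i$&$\kappa_1$&$\kappa_2$&$\kappa_3$&$\Sigma$&$9.25\,g_i$\\ \hline\hline
$0$&$4g_1$&$2g_1^2+4g_1g_2$&$2g_1^2g_3+2g_1g_2^2+g_1^2g_3^2$&5.024&5.04125\\
$1$&$g_1+2g_*$&$g_*^2+2g_*g_2$&$g_*^2g_3$&3.698&3.7\\
$*$&$g_1+g_*+g_2$&$2g_*g_2+g_2^2$&$g_*g_2g_3$&3.514&3.515\\
$2$ ($\e_2$ added)&$2g_*$&$g_*^2$&$0$&2.798&2.80275\\
$2$ ($\pm\e_3$ added)&$g_1+g_*$&$g_*g_2$&$0$&2.788&2.80275\\
$3$&at most $g_1$&$0$&$0$&2.105&2.109
\end{tabular}
\end{center}
In every row $z\Sigma\le g_i$. This completes the induction, and so
$\lambda_3\le1/z$.
\end{proof}

\appendix

\section{The Numbers $\beta_1$, $\beta_2$, and $\beta_3$}\label{app:coef}

Let $\DX(n,j)$ be the number of $n$-cell polycubes in $\Z^j$ that span all $j$
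dimensions, so that $A_d(n)=\sum_j\binom dj\DX(n,j)$. We use the following
formulae. The first two are proved in~\cite{BBR10}, the third
in~\cite{ABBR12}, and the fourth, with the aid of a computer, in~\cite{BS17}.
The fourth is needed only for $a_3$.
\begin{align*}
\DX(n,n-1)&=2^{n-1}n^{n-3},\\
\DX(n,n-2)&=2^{n-3}n^{n-5}(n-2)(2n^2-6n+9),\\
\DX(n,n-3)&=\tfrac13\,2^{n-6}n^{n-7}(n-3)
   (12n^5-104n^4+360n^3-679n^2+1122n-1560),\\
\DX(n,n-4)&=\tfrac16\,2^{n-7}n^{n-9}(n-4)(8n^8-128n^7+828n^6-2930n^5+7404n^4\\
&\qquad\qquad-17523n^3+41527n^2-114302n+204960).
\end{align*}
Put $r_i=2^i(n-1)(n-2)\cdots(n-i)\,\DX(n,n-1-i)/\DX(n,n-1)$, with $r_0=1$. Then
\[
   R_n(s)=\sum_ir_is^i\prod_{l=0}^{n-2-i}(1-2ls)
   =(1+u_1s+u_2s^2+u_3s^3+\cdots)\prod_{l=0}^{n-2}(1-2ls),
\]
where $u_1=r_1$, $u_2=r_2+(2n-4)r_1$, and $u_3=r_3+(4n-10)r_2+(2n-4)^2r_1$.
The formulae above give
\begin{align*}
   r_1&=n^2-6n+\tfrac{31}2-\tfrac{39}2n^{-1}+9n^{-2},\\
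   24r_2&=12n^4-176n^3+1116n^2-4055n+9780-17921n^{-1}+O(n^{-2}),\\
   48r_3&=8n^6-208n^5+2388n^4-16090n^3+72276n^2-238585n+O(1).
\end{align*}
Write $\sigma_k=\sum_{l=0}^{n-2}l^k$. Taking logarithms and substituting, we
find that all powers of $n$ above the first cancel:
\begin{align*}
   b_1(n)&=u_1-2\sigma_1=-3n+O(1),\\
   b_2(n)&=u_2-\tfrac12u_1^2-2\sigma_2=-\tfrac{139}{24}n+O(1),\\
   b_3(n)&=u_3-u_1u_2+\tfrac13u_1^3-\tfrac83\sigma_3=-\tfrac{177}8n+O(1).
\end{align*}
By Theorem~\ref{thm:limit}, the three coefficients of $n$ are $\beta_1$,
$\beta_2$, and $\beta_3$.

\end{document}
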